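\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\begin{document}
\begin{center}
{\Large\bf Limits on Cosmic Acceleration from an Arbitrary\\[2mm] Non-minimal Gravitational Coupling to Matter}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.5cm}
\begin{abstract}
We study Einstein gravity with an ordinary perfect fluid coupled to an arbitrary function of the Ricci scalar, without any ansatz for the scale factor. For non-degenerate couplings free of ghost and gradient instabilities, we prove that a flat universe can accelerate forever if and only if the slope of an effective coupling function tends to $-\infty$ at a finite positive curvature. The end state is then de Sitter expansion. Such a universe either violates the Dolgov--Kawasaki criterion or lacks an extended matter era. If that criterion holds, energy flows into the matter and the curvature decreases, an accelerating phase enlarges the scale factor by less than a factor $1.4305$. This bound is optimal, and it excludes the standard expansion history.
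\end{abstract}
\hspace{1cm}PACS Numbers: 04.50.Kd, 04.20.Cv, 95.36.+x

\section{Introduction}
The late-time speed-up of the cosmic expansion is usually ascribed either to a new form of energy or to a change in the law of gravity. The best studied changes are the $f(R)$ theories \cite{SF}. A further step is to let a function of the curvature multiply the matter Lagrangian \cite{NO,BBHL}, in the hope that ordinary matter might then drive the acceleration by itself. To isolate this effect we keep the Einstein--Hilbert term, with no cosmological constant, and take
\begin{equation}
S=\int d^4x\sqrt{-g}\,\Big\{\frac12R+F(R)L_m\Big\}+S_s,\qquad F=1+\lambda f_2(R)>0,
\label{action}
\end{equation}
in units $8\pi G=1$. The term $S_s$ describes minimally coupled dust and radiation, with a conserved stress tensor $T^s_{\mu\nu}$, and may be absent. The field equations are
\begin{equation}
\psi R_{\mu\nu}-\frac12Rg_{\mu\nu}=(\nabla_\mu\nabla_\nu-g_{\mu\nu}\Box)\psi+FT_{\mu\nu}+T^s_{\mu\nu},\qquad \psi=1+2F'L_m,
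\label{field}
\end{equation}
where a prime denotes $d/dR$. Their divergence gives
\begin{equation}
\nabla^\mu T_{\mu\nu}=(L_mg_{\mu\nu}-T_{\mu\nu})\nabla^\mu\ln F.
\label{div}
\end{equation}

Bertolami, Fraz\~ao and P\'aramos \cite{BFP} found accelerating power-law solutions for $L_m=-\rho_m$ and $f_2\propto R^n$, and such models have since been fitted to data \cite{VB1}. Bisabr \cite{Bis} took $L_m=p_m$, for which (\ref{div}) describes an energy exchange, and required on thermodynamic grounds \cite{PW} that the matter gain energy. Assuming $f_2=\alpha R^n$ and $a\propto t^m$, he concluded that ordinary matter cannot accelerate the expansion at strong coupling but can at weak coupling. Later work located fixed points of the cosmological equations, including de Sitter ones, mostly for particular functions \cite{RP,An,AP}. Stability has been treated as a separate question. The Dolgov--Kawasaki criterion \cite{DK} was extended to these theories in \cite{Far}. Tamanini and Koivisto \cite{TK} computed the sound speed of a massless scalar field for several couplings, and Barroso Varela and Bertolami \cite{VB2} found singular behaviour in the quasi-static growth of dust perturbations. To our knowledge, it has not been determined which couplings can sustain acceleration without instabilities, or for how long.

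Here we answer this question without power-law assumptions and without a weak or strong coupling approximation. In section 2 we solve the energy equation, reduce both choices of $L_m$ to one effective coupling $W(R)$, and find the stability conditions. In section 3 we obtain a necessary and sufficient condition on $W$ for eternal acceleration, the end state of every such solution, and two bounds on the duration of acceleration that do not depend on $W$. One of them is the optimal bound under the energy-flow condition of \cite{Bis}. We also show that the weak-coupling accelerating solution of \cite{Bis} does not exist. Section 4 contains the conclusions.

\section{Conservation Law}
The coupled matter is a perfect fluid,
\begin{equation}
T_{\mu\nu}=\rho_m(u_\mu u_\nu+\omega h_{\mu\nu}),\qquad h_{\mu\nu}=g_{\mu\nu}+u_\mu u_\nu,
\end{equation}
with $\rho_m>0$ and constant $0\le\omega\le1$. We treat both $L_m=-\rho_m$ and $L_m=p_m=\omega\rho_m$, taking $\omega>0$ in the latter case. A component with vanishing Lagrangian, such as dust when $L_m=p_m$, has a conserved $FT_{\mu\nu}$ by (\ref{div}) and can be counted in $T^s_{\mu\nu}$.

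The projection of (\ref{div}) along the flow is
\begin{equation}
u^\mu\nabla_\mu\rho_m+(1+\omega)\rho_m\nabla_\mu u^\mu=Q,\qquad Q=-(L_m+\rho_m)\,u^\mu\nabla_\mu\ln F.
\label{energy}
\end{equation}
The source $Q$ is the rate at which matter gains energy. We define
\begin{equation}
(\sigma,W)=\begin{cases}(\rho_m,\;F)& \text{for } L_m=-\rho_m,\\[1mm] (F^{1+\omega}\rho_m,\;F^{-\omega})& \text{for } L_m=p_m.\end{cases}
\label{dual}
\end{equation}
In both cases $F\rho_m=W\sigma$ and
\begin{equation}
\psi=1-2W'\sigma,\qquad u^\mu\nabla_\mu\sigma+(1+\omega)\sigma\nabla_\mu u^\mu=0.
\label{psi}
\end{equation}
The second relation is the conservation of the effective particle current of \cite{BJA}. The projection of (\ref{div}) normal to the flow and the trace of (\ref{field}) become, again in both cases,
\begin{equation}
u^\nu\nabla_\nu u_\mu=-h_\mu^{\ \nu}\nabla_\nu\Big(\frac{\omega}{1+\omega}\ln\sigma+\ln W\Big),
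\label{euler}
\end{equation}
\begin{equation}
3\Box\psi=(2-\psi)R-(1-3\omega)W\sigma+T^s.
\label{trace}
\end{equation}
The two Lagrangians are inequivalent for a given $F$ \cite{BLP,BJA}, but we see that they give the same dynamics for a given $W$. What distinguishes them is the energy exchange. For $L_m=-\rho_m$ one has $Q=0$, while for $L_m=p_m$
\begin{equation}
Q=\frac{1+\omega}{\omega}\,\rho_m\,u^\mu\nabla_\mu\ln W.
\label{Q}
\end{equation}
The second law is not automatic in these theories \cite{AA}, so $Q\ge0$ will be stated as a hypothesis wherever it is used.

We now turn to stability, extending the method of \cite{TK} to a general fluid and coupling. If $W''\ne0$, the first relation in (\ref{psi}) determines $R$ as a function of $\psi$ and $\sigma$, with
$$
dR=-\frac{W'}{W''}\,d\ln\sigma-\frac{d\psi}{2W''\sigma}.
$$
Then (\ref{euler}) reads
\begin{equation}
u^\nu\nabla_\nu u_\mu=-h_\mu^{\ \nu}\Big(\frac{c_s^2}{1+\omega}\nabla_\nu\ln\sigma-\frac{W'}{2WW''\sigma}\nabla_\nu\psi\Big),\qquad
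c_s^2=\omega-(1+\omega)\frac{W'^2}{WW''}.
\label{cs}
\end{equation}
For the metric $\tilde g_{\mu\nu}=\psi g_{\mu\nu}$, equation (\ref{field}) takes the form
\begin{equation}
\tilde G_{\mu\nu}=\frac{3}{2\psi^2}\Big(\partial_\mu\psi\,\partial_\nu\psi-\frac12g_{\mu\nu}(\partial\psi)^2\Big)+\frac1\psi\Big(W\sigma(u_\mu u_\nu+\omega h_{\mu\nu})+T^s_{\mu\nu}-\frac12(\psi-1)Rg_{\mu\nu}\Big).
\label{einstein}
\end{equation}
In harmonic gauge, (\ref{einstein}) and (\ref{trace}) are wave equations for $\tilde g_{\mu\nu}$ and $\psi$ whose sources contain no derivatives of the fluid variables. The fluid equations contain at most first derivatives of $\tilde g_{\mu\nu}$ and $\psi$. The characteristic determinant therefore factorizes, and the short sound waves are governed by (\ref{psi}) and (\ref{cs}) with $\tilde g_{\mu\nu}$ and $\psi$ frozen. In the local rest frame they obey $\delta\ddot\sigma=c_s^2\nabla^2\delta\sigma$. If $c_s^2<0$, they grow at a rate proportional to their wave number. For $\omega=1$ and $F\propto R^n$ we recover $c_s^2=(1-n)/(1+n)$ of \cite{TK}. For dust, (\ref{cs}) agrees with the short-wavelength limit of the effective Newton constant in \cite{VB2}. The absence of ghosts requires $\psi>0$ for the gravitational modes and $W>0$ for the fluid.

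Accordingly, we call a coupling \emph{admissible} on an open interval $I=(R_-,R_+)$, possibly unbounded, if $W$ is twice continuously differentiable there and
\begin{equation}
W>0,\qquad W''\ne0,\qquad c_s^2\ge0.
\label{adm}
\end{equation}
From now on the coupling is admissible, and solutions are understood to have $R\in I$ and $\psi>0$, unless we say otherwise.

The Dolgov--Kawasaki criterion, $F''L_m>0$ \cite{Far}, is a further condition. It concerns the mass of $\psi$, which by (\ref{trace}) is $m_\psi^2\simeq-1/(6W''\sigma)$ close to general relativity. For $\omega>0$ the function $U=W^{-1/\omega}$, which equals $F$ when $L_m=p_m$, satisfies
\begin{equation}
\frac{U''}{U}=-\frac{c_s^2}{\omega^2}\,\frac{W''}{W}.
\label{U}
\end{equation}
Since $W''<0$ implies $c_s^2\ge\omega$, the criterion is equivalent to $W''<0$ for both Lagrangians. The sign of $W''$ is fixed on $I$, so there are two cases.

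\subsection{the case $W''<0$}
A positive, strictly concave function on an interval with $R_+=\infty$ must have $W'>0$ everywhere. If instead $R_+<\infty$, then $W$ lies below any of its tangents and is bounded on the part of $I$ with $R>0$.

\subsection{the case $W''>0$}
Here (\ref{cs}) and (\ref{adm}) force $\omega>0$, and by (\ref{U}) the function $U$ is positive and concave. We shall need a bound on $W$ in terms of its slope. Fix $R_1\in I$ and let $J$ be the set on which $U<U(R_1)/2$. Outside $J$ we have $W\le2^\omega W(R_1)$. The set $J$ is bounded, because a positive concave function cannot decrease towards an infinite end of its interval. On $J$, concavity gives
$$
|U'(R)|\ge\frac{U(R_1)}{2|R-R_1|}\ge\delta
$$
for some $\delta>0$. Hence $|W'|=\omega|U'|W^{(1+\omega)/\omega}\ge\omega\delta\,W^{(1+\omega)/\omega}$ on $J$. It follows that
\begin{equation}
W\le C\,(1+|W'|^\theta),\qquad \theta=\frac{\omega}{1+\omega}<1.
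\label{growth}
\end{equation}
Here and below $C$ denotes a positive constant. By the previous subsection, (\ref{growth}) also holds for $R>0$ when $W''<0$ and $R_+<\infty$.

\section{Accelerating expansion}
We consider an expanding, spatially flat Friedmann--Robertson--Walker universe, in which (\ref{psi}) gives $\sigma\propto a^{-3(1+\omega)}$. We use $N=\ln a$ as the time variable, with a subscript $N$ for derivatives, and put
$$
b=\frac{a\ddot a}{\dot a^2},\qquad \phi=\psi-1=-2W'\sigma,\qquad \Omega=\frac{W\sigma}{3H^2},\qquad \Omega_s=\frac{\rho_s}{3H^2}.
$$
Thus $b$ is minus the deceleration parameter, and by an accelerating phase we mean an interval on which $b\ge0$. The curvature satisfies
\begin{equation}
R=6H^2(1+b),\qquad (H^2)_N=\frac R3-4H^2.
\label{kin}
\end{equation}
The time-time component of (\ref{field}) is $3\psi H^2+3H\dot\psi=W\sigma+\rho_s+\frac12\phi R$, or
\begin{equation}
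\phi_N=b\phi-1+\Omega+\Omega_s.
\label{fried}
\end{equation}
Since $R$ is a continuously differentiable function of $\phi/\sigma$, equations (\ref{kin}) and (\ref{fried}) form a closed system for $\phi$ and $H^2$. The spatial field equations follow from them by the Bianchi identity, as $H\ne0$.

Using $\Box\psi=-H^2[\phi_{NN}+(2+b)\phi_N]$ in (\ref{trace}), and eliminating $\Omega+\Omega_s$ with (\ref{fried}), we find
\begin{equation}
\phi_{NN}+\phi_N-2\phi+1=-b\,(2+\phi_N-\phi)-\Pi,\qquad \Pi=3\omega\Omega+\frac{p_s}{H^2}\ge0.
\label{second}
\end{equation}
The coupling function appears here only through the non-negative term $\Pi$. This is why bounds independent of $W$ exist. With $y=\frac12-\phi$ and $Y=y_N-y$, equation (\ref{second}) becomes
$$
Y_N+2Y=b\Big(\frac32-Y\Big)+\Pi.
$$
Let $N_0$ lie in an accelerating phase, and write $x=e^{N-N_0}$ and $y_0=y(N_0)$. For a constant $B$, the difference $D=Y-Bx^{-2}$ obeys
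$$
D_N+(2+b)D=b\Big(\frac32-Bx^{-2}\Big)+\Pi.
$$
Wherever $Bx^{-2}\le\frac32$, the product $a^2\dot aD$ is therefore non-decreasing. So $D(N_0)\ge0$ implies $D\ge0$ later, and $D(N_0)\le0$ implies $D\le0$ earlier. Integrating $(y/x)_N=Y/x$ from $N_0$, we obtain
\begin{equation}
y\ge y_0\,x+\frac B3\,(x-x^{-2})
\label{comp}
\end{equation}
within the accelerating phase, in each of the following situations:\\
1. For $x\ge1$, if $B\le\frac32$ and $Y(N_0)\ge B$.\\
2. For $x\le1$, if $B\le0$ and $Y(N_0)\le B$.

\subsection{the case $W'\ge0$}
Suppose that $W'\ge0$ during an accelerating phase $[N_i,N_f]$. Then $-1<\phi\le0$, so $\frac12\le y<\frac32$. Choose $N_0$ at a minimum of $y$ on this interval. If $N_0<N_f$ then $y_N(N_0)\ge0$, and if $N_0>N_i$ then $y_N(N_0)\le0$. Thus (\ref{comp}) with $B=-y_0$ applies on both sides of $N_0$, and
$$
\frac32>y\ge\frac{y_0}{3}\,(2x+x^{-2})\ge\frac16\,(2x+x^{-2}).
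$$
The inequality $2x+x^{-2}<9$ confines $x$ to $0.346<x<4.48$. We have proved the following.

\medskip\noindent{\bf Result 1.} \emph{During an accelerating phase with $W'\ge0$, the scale factor grows by a factor $a_f/a_i<13$. By section 2.1, this applies to every coupling that is admissible and obeys the Dolgov--Kawasaki criterion up to arbitrarily large curvature.}
\medskip

We do not claim that the number 13 is optimal.

\subsection{eternal acceleration}
We say that a solution accelerates forever if it exists for all large $N$ and has $b\ge0$ there. This includes a possible Big Rip. Assume that there is such a solution. We shall find what it requires of $W$, and then show that the requirement is also sufficient.

Result 1 excludes the case $W''<0$, $R_+=\infty$. At late times $R\ge6H^2>0$, so (\ref{growth}) is available. Since $\sigma^{1-\theta}\propto a^{-3}$, and $\sigma$ and $\rho_s$ are $O(a^{-3})$, it gives
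\begin{equation}
\Omega+\Omega_s\le\frac{C\,(1+|\phi|^\theta)}{a^3H^2}.
\label{Om}
\end{equation}
Moreover $\dot a$ is non-decreasing, so $1/(a^3H^2)=O(e^{-N})$ and $\sigma/H^2=O(e^{-N})$.

\emph{The slope diverges.} Fix $K>0$ and consider the region $\phi\le K\sigma$. There $\phi$ is bounded, so $\Omega+\Omega_s=O(e^{-N})$. If $\phi\le0$, then $b\phi\le0$. If $0<\phi\le K\sigma$, then $0<-W'\le K/2$ and
$$
b\phi\le\frac{R\phi}{6H^2}=R|W'|\,\frac{\sigma}{3H^2}.
$$
The factor $R|W'|$ is bounded for such curvatures. This is evident when $R_+<\infty$. When $R_+=\infty$ the function $W$ is convex, and for a fixed positive $R_1\in I$ and $R\ge2R_1$ we have
$$
W(R_1)\ge|W'(R)|(R-R_1)\ge\frac12R|W'(R)|.
$$
Equation (\ref{fried}) now shows that $(\phi-K\sigma)_N\le-\frac12$ throughout the region once $N$ is large. A solution found in the region at such a time would stay in it and reach $\phi=-1$, contradicting $\psi>0$. Hence $-2W'=\phi/\sigma>K$ for all large $N$. As $K$ is arbitrary, $W'\to-\infty$ along the solution. Since $W'$ is continuous and monotonic on $I$, the curvature tends to an end point $R_*$ of $I$ at which $W'\to-\infty$. This end point is $R_+$ if $W''<0$ and $R_-$ if $W''>0$. It is finite, and it is non-negative because $R>0$.

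\emph{The end point is positive.} We can have $R_*=0$ only if $W''>0$ and $R_-=0$. Then $U$ is positive and concave on $(0,R_+)$, so $RU'\le U$. This says that $-RW'\le\omega W$, or
$$
(1+b)\,\phi\le\omega\Omega.
$$
At late times $\phi>0$, so (\ref{Om}) gives $\phi\le Ce^{-N}(1+\phi^\theta)$. As $\theta<1$, $\phi$ is bounded. Then $\Omega+\Omega_s\to0$ and $b\phi\to0$, and (\ref{fried}) gives $\phi_N\to-1$. This contradicts $\phi>0$, so $R_*>0$.

\emph{The end state.} From $R\to R_*$ and (\ref{kin}) we get $H^2\to H_*^2\equiv R_*/12$ and $b\to1$. Equations (\ref{fried}) and (\ref{Om}) then imply $\phi=O(e^{2N})$, and hence $\Omega+\Omega_s\to0$. We can write (\ref{fried}) as
$$
\Big(\frac{\phi}{\dot a}\Big)_N=-\frac{1-\Omega-\Omega_s}{\dot a}.
$$
The right-hand side is integrable, so $\phi/\dot a$ tends to a constant $c\ge0$. Integrating from $N$ to infinity and using $\dot a\sim H_*e^N$, we obtain
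\begin{equation}
\psi=2+c\,\dot a+o(1).
\label{end}
\end{equation}
By (\ref{fried}), $\phi_N/\phi$ tends to $1$ if $c>0$ and to $0$ if $c=0$. In both cases $(\ln|W'|)_N=\phi_N/\phi+3(1+\omega)$ is eventually positive. Then $W'<0$ and $W''R_N<0$, so $W_N=W'R_N$ has the sign of $W''$. For $L_m=p_m$, this is also the sign of $Q$, by (\ref{Q}).

\emph{Sufficiency.} Conversely, let $W'\to-\infty$ at an end point $R_*\in(0,\infty)$ of $I$. Then $R\to R_*$ as $\phi/\sigma\to\infty$. Take the initial $\sigma$ so small that $\phi\ge3$ implies $R\in I$ and $|R-R_*|<R_*/10$, at that time and hence at all later times. Consider the region
$$
\phi\ge3,\qquad |12H^2-R_*|\le R_*/10.
$$
In it $b=R/6H^2-1>7/11$. On the boundary $\phi=3$, equation (\ref{fried}) gives $\phi_N>10/11$. On the other two boundaries, $(12H^2)_N=4(R-12H^2)$ points inwards. So a solution starting in the region stays there. Since $b$ is bounded, (\ref{Om}) gives $\phi_N\le C(1+\phi)$, and the solution exists for all later $N$. It accelerates forever, and it has $c>0$ because $\psi\ge4$. This completes the proof of our main result.

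\medskip\noindent{\bf Result 2.} \emph{An admissible coupling has a flat solution that accelerates forever if and only if}
\begin{equation}
W'(R)\to-\infty\quad\text{\emph{at an end point $R_*$ of $I$ with }}0<R_*<\infty.
\label{crit}
\end{equation}
\emph{Every such solution has $R\to R_*$ and $H^2\to R_*/12$, and obeys (\ref{end}). When (\ref{crit}) holds, there is an open set of initial data that accelerate forever with $c>0$. For $L_m=p_m$, the late-time energy flow is out of the matter if the Dolgov--Kawasaki criterion holds, and into the matter if it fails.}
\medskip

In particular, no admissible coupling supports lasting power-law acceleration. Nor can eternal acceleration, the Dolgov--Kawasaki criterion and the energy-flow condition of \cite{Bis} hold together. For $c>0$, the gravitational constant $1/\psi$ decays like $1/a$.

The end point $R_*$ acts as a limiting curvature, an idea used for dark energy in a different setting in \cite{Eas}. It was argued in \cite{BFP} that no coupling gives a de Sitter phase, because $R$ is then constant and $F'\rho_m$ decays. Our solutions avoid that argument, since $R$ only approaches $R_*$ while $W'$ diverges. An example with $W''<0$ is
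$$
W=(1-R/R_*)^\gamma,\qquad 0<\gamma<1,\qquad c_s^2=\frac{\omega+\gamma}{1-\gamma}.
$$

The eternally accelerating solutions with $W''<0$ have an unacceptable past. Since $R<R_*=12H_*^2$ on $I$, equation (\ref{kin}) shows that
\begin{equation}
H<2H_*\quad\text{whenever}\quad b\ge-\tfrac12.
\label{upper}
\end{equation}
There is also a lower bound. The source in (\ref{einstein}) obeys the null energy condition, so the Hubble rate $\tilde H=\psi^{-1/2}(H+\dot\psi/2\psi)$ of the metric $\tilde g_{\mu\nu}$ never increases. It is positive at late times, and hence always. Concavity and positivity of $W$ give $W\ge-W'(R_*-R)$, that is, $W\sigma+\frac12\phi R\ge\frac12\phi R_*$. The time-time component of (\ref{einstein}) then yields
$$
3\tilde H^2\ge\frac{(\psi-1)R_*}{2\psi^2}.
$$
If $\psi<2$ at some time, then by (\ref{end}) it later reaches or tends to $2$, where this inequality reads $\tilde H^2\ge H_*^2/2$. Therefore
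\begin{equation}
\tilde H\ge H_*/\sqrt2\quad\text{whenever}\quad\psi<2.
\label{lower}
\end{equation}
A standard matter era has $b=-\frac12$, $\psi=1$ and $\tilde H=H\propto a^{-3/2}$. By (\ref{upper}) and (\ref{lower}), the scale factor can at most double during such an era.

\subsection{the case $Q\ge0$}
We now take $L_m=p_m$ and $W''<0$, and impose $Q\ge0$ during an accelerating phase $[N_i,N_f]$. By (\ref{Q}) this means $W'R_N\ge0$, so
$$
(W'^2)_N=2W''W'R_N\le0.
$$
Thus $|W'|$ cannot increase, and $W'$ cannot change sign. If $W'\ge0$, Result 1 applies. Suppose now that the curvature decreases at some instant of the phase. Near that instant $W'\le0$ and $W'$ is strictly monotonic, so $W'<0$ somewhere. Hence $W'\le0$ throughout the phase, and
\begin{equation}
\phi\ge0,\qquad \phi_N\le-3(1+\omega)\phi\le-3\phi.
\label{decay}
\end{equation}
Equation (\ref{fried}) gives $\phi_N>-1$, so the initial value satisfies $\phi_i<\frac13$. Also
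$$
Y(N_i)=-\phi_N+\phi_i-\tfrac12\ge4\phi_i-\tfrac12.
$$
We may therefore use (\ref{comp}) with $N_0=N_i$ and $B=4\phi_i-\frac12<\frac56$. It gives
\begin{equation}
0\le\phi\le\frac{\phi_i}{3}\,(4x^{-2}-x)-\frac{(x-1)^2(2x+1)}{6x^2},\qquad x=\frac{a}{a_i}.
\label{phib}
\end{equation}
For $x^3<4$ the right-hand side increases with $\phi_i$, so
\begin{equation}
0\le\phi<\bar\phi\equiv\frac{5+9x^2-8x^3}{18x^2}.
\label{bar}
\end{equation}
The numerator has a single positive root, $x_*=1.4304\ldots$, and $x_*^3<4$. The phase must end before $x$ reaches $x_*$.

To see that $x_*$ cannot be lowered, take $\rho_s=0$ and a power-law expansion with constant $b\in(0,1)$, so that $R_N=-12(1-b^2)H^2<0$. Define $\Omega=1+\phi_N-b\phi$, so that (\ref{fried}) holds. Then (\ref{second}) is a linear equation for $\phi$, with constant coefficients that depend continuously on $b$ and $\omega$. For $b=\omega=0$ it is solved by $\bar\phi$, and for $1<x<x_*$ we have $\bar\phi>0$ together with
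$$
1+\bar\phi_N=\frac{(x-1)(5+5x-4x^2)}{9x^2}>0,\qquad
\bar\phi_N+3\bar\phi=-\frac{(x-1)(32x^2+5x+5)}{18x^2}<0.
$$
Fix any closed subinterval of $(1,x_*)$. For small $b>0$ and $\omega>0$, the solution with the same initial data as $\bar\phi$ satisfies
$$
\phi>0,\qquad\Omega>0,\qquad\phi_N+3(1+\omega)\phi<0
$$
on that subinterval. Since $R$ is monotonic, we can define a positive function $W(R)$ by $W=3H^2\Omega/\sigma$. Using (\ref{second}), we find
$$
\frac{\sigma W_N}{3H^2}=\Omega_N+(1+3\omega+2b)\Omega=2(1-b^2)\phi=-\frac{\phi R_N}{6H^2}.
$$
Thus $\phi=-2W'\sigma$, and the field equations hold for the coupling $F=W^{-1/\omega}$. Moreover
$$
W''R_N=-\frac{\phi_N+3(1+\omega)\phi}{2\sigma}>0,
$$
so $W''<0$ and the coupling is admissible. Finally, $Q>0$ because $W'$ and $R_N$ are both negative. We have proved the following.

\medskip\noindent{\bf Result 3.} \emph{Let $L_m=p_m$, and let the coupling be admissible and obey the Dolgov--Kawasaki criterion. If $Q\ge0$ during an accelerating phase and the curvature decreases at some instant of it, then}
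\begin{equation}
a_f/a_i<x_*=1.4304\ldots,\qquad 8x_*^3-9x_*^2-5=0,
\end{equation}
\emph{which is less than $0.358$ e-folds. No smaller constant is valid for all such couplings and all $0<\omega\le1$.}
\medskip

In a flat $\Lambda$CDM history the curvature decreases, and acceleration begins at $1+z_t=[2(1-\Omega_{m0})/\Omega_{m0}]^{1/3}$. Result 3 requires $z_t<0.431$, so it excludes every such history with $\Omega_{m0}\le0.40$. The value $\Omega_{m0}\simeq0.315$ of \cite{Planck} gives $z_t\simeq0.63$. The restriction is much stronger if the universe starts close to general relativity. Indeed, for $1\le x<x_*$ we have $4x^{-2}-x\le3$ and $(2x+1)/x^2>\frac32$, so (\ref{phib}) gives $a_f/a_i\le1+2\sqrt{\phi_i}$. By (\ref{decay}), $\phi$ falls at least as fast as $a^{-3}$ whenever $Q\ge0$.

\subsection{the case $f_2=\alpha R^n$}
We finally return to the family $F=1+\lambda\alpha R^n$ with $R>0$. Here $W'$ is finite wherever $F>0$, so (\ref{crit}) can hold only at a zero of $F$. This requires $\lambda\alpha<0$. For $L_m=-\rho_m$ the slope $W'=F'$ is finite even there. For $L_m=p_m$ the slope $W'=-\omega F'F^{-1-\omega}$ tends to $-\infty$ exactly when $F'>0$ at the zero, that is, when $n<0$. In that case
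$$
F=1-(R_*/R)^{|n|}
$$
is positive and strictly concave on $(R_*,\infty)$. Hence $W''>0$, and $c_s^2>0$ by (\ref{U}). Thus admissible eternal acceleration occurs in this family \emph{if and only if $L_m=p_m$, $\lambda\alpha<0$ and $n<0$}. Ordinary matter then gains energy while it accelerates the expansion, but the Dolgov--Kawasaki criterion fails. This branch lies outside both regimes examined in \cite{Bis}, since $\lambda\alpha R^n\to-1$.

The power-law solutions in those regimes can now be assessed. For $\lambda\alpha R^n\gg1$, the solution of \cite{Bis} has $m=2(1+n\omega)/[3(1+\omega)]$. The derivation of (\ref{cs}) remains valid for $-1<\omega<0$, and with $W\propto R^{-n\omega}$ it gives
$$
c_s^2=\frac{\omega(1-n)}{1+n\omega}=\frac{2}{3m}-1.
$$
Every accelerating solution of this form therefore has $c_s^2<-\frac13$. The dust models of \cite{BFP,VB1}, with $W=1+(R_2/R)^{|n|}$, have $W''>0$ and hence $c_s^2<0$ as well.

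For $|\epsilon|\ll1$, where $\epsilon=\lambda\alpha R^n$, take $a\propto t^m$ with $m>1$ and $\rho_s=0$. We do not assume admissibility here. Then
$$
\phi=\frac{n\omega\epsilon}{(1+\epsilon)(1+b)}\,\Omega,\qquad \Omega\propto(1+\epsilon)^{-\omega}\,t^{2-3m(1+\omega)}.
$$
At fixed $n$, $m$ and $\omega$, both $\phi$ and $\phi_N$ are of order $\epsilon\,\Omega$, so (\ref{fried}) requires $\Omega=1+O(\epsilon)$. This forces the value $m=2/[3(1+\omega)]$ of general relativity, which contradicts $m>1$ for $\omega>-\frac13$. The exponent $2(1-n)/[3(1+\omega)]$ of \cite{Bis} was obtained by letting the curvature terms dominate the Friedmann equation, whereas they are smaller than the matter term by a factor of order $\epsilon$. There is no weak-coupling solution of that kind.

\section{Conclusions}
We have determined when a non-minimal coupling of ordinary matter to the Ricci scalar can accelerate a flat universe forever without ghost or gradient instabilities. The answer is the same for $L_m=p_m$ and $L_m=-\rho_m$ when expressed through the effective coupling $W$. Its slope must tend to $-\infty$ at a finite positive curvature $R_*$, and the expansion then approaches de Sitter expansion with $12H^2=R_*$.

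Neither of the two possible branches is satisfactory. If $R_*$ is a lower limit on the curvature, the Dolgov--Kawasaki criterion fails. If it is an upper limit, there is no extended matter era, and for $L_m=p_m$ energy eventually leaves the matter.

Temporary acceleration is also restricted. For couplings that satisfy all the stability conditions up to arbitrarily large curvature, one accelerating phase enlarges the universe by less than a factor $13$. If the stability conditions hold, energy flows into the matter and the curvature decreases, the optimal factor is $1.4304\ldots$, which is too small for the standard expansion history. Thus the joint constraint from energy flow and acceleration, proposed in \cite{Bis} for a power-law coupling, rules out that history for every stable coupling function.

These results assume a linear gravitational term, flat spatial sections, a non-degenerate coupling, and one coupled fluid with constant $\omega$, together with any amount of minimally coupled dust and radiation. They concern uninterrupted acceleration. Nonlinear gravitational terms, and histories in which acceleration and deceleration alternate, are not covered.

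\end{document}
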